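\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\rfp}{\mathcal{R}_+}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Radiation fields and sojourn times]{Radiation fields and sojourn times on manifolds with integrable ends and arbitrary trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

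\section{Introduction}

We show in this paper that Friedlander's radiation field is an elliptic Fourier integral operator on every complete Riemannian manifold with an \emph{integrable end}. This is an end with metric $dr^2+g_r$ on which the dual metric $g_r^{-1}$ of the cross-sections and an effective potential are integrable in $r$, along with their derivatives. We assume nothing about the geodesic flow or the rest of the manifold, and the end need not be convex or have a smooth compactification. If $m^2\,dr\,dy$ is the volume density of the end, the radiation field of a solution $u$ of the wave equation is
$$
\lim_{r\to\infty}(m\,\pa_tu)(s+r,r,y);
$$
see \cite{Fr1,Fr2,SB1,SB2}.

S\'a Barreto and Wunsch \cite{SW} proved that the radiation field is a Fourier integral operator on \emph{nontrapping} scattering and asymptotically hyperbolic manifolds. Its canonical relation sends a unit covector to the limiting data of its geodesic $\gamma$, among them the sojourn time $S=\lim\,(t-r(\gamma(t)))$. Theorem~\ref{thm:fio} removes the nontrapping hypothesis and covers all integrable ends. Trapping does no harm because $S$ is a proper function on the set where it is finite: over compact sets of initial points, the trapped geodesics have been pushed off to $s=+\infty$. The main work lies at infinity, where there is no longer a boundary across which to continue the equation. We use instead an energy estimate whose commutator terms are controlled by the positivity of $g_r^{-1}$ alone. Integrability of $g_r^{-1}$ is also necessary, in the sense of Proposition~\ref{prop:nec}.

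In \cite{SW} the high-frequency behavior of the Poisson operator is obtained only after mollifying in the frequency $\lambda$, and under finiteness and nondegeneracy assumptions on the geodesics. We describe the Poisson kernel itself. On any scattering or asymptotically hyperbolic manifold, its mean square distance from the sum of geometrical optics is \emph{equal}, in the high-frequency limit, to the measure of the directions that the sum leaves out. In particular the unmollified formula holds in mean square, at almost every point, if and only if the trapped geodesics form a null set (Theorem~\ref{thm:classical}). One would like to dispense with the mean over $\lambda$ as well. Proposition~\ref{prop:counter} shows that this is impossible, even for a compactly supported perturbation of $\RR^n$ whose trapped set is null.

Like those of \cite{SW}, our results are local in the initial point. Two further questions are left open. Our necessary condition concerns $g_r^{-1}$ only, and we do not identify the weakest hypothesis on its derivatives. Also, when the trapped set has positive measure, we do not decide whether the sum of geometrical optics remains valid in the weaker sense of convergence in measure in $\lambda$.

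Sojourn times entered high-frequency scattering through Guillemin's work \cite{Gu}. For nontrapping metrics, the Poisson operator is now understood without mollification; see Hassell--Wunsch \cite{HW} for scattering metrics, and Wang \cite{Wa} and Chen--Hassell \cite{CH} for the asymptotically hyperbolic resolvent. S\'a Barreto and Wang \cite{SBW} describe the radiation field of a nontrapping asymptotically hyperbolic manifold uniformly up to infinity. For hyperbolic trapped sets with negative pressure, Guillarmou--Naud \cite{GN} and Ingremeau \cite{In} expand plane waves in convergent sums over geodesics, with no averaging. The closest predecessor of our mean square theorem is due to Dyatlov and Guillarmou \cite{DyG}. They found the microlocal limits of plane waves, on average, when the trapped set is null and the ends are exactly Euclidean or of constant curvature $-1$. We take from them the idea of controlling the trapped part by the spectral measure on unit frequency intervals. The threshold in Example~\ref{ex:ends} is familiar from $L^2$ scattering theory for Schr\"odinger operators \cite{It,IS}.

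We give two examples before turning to the proofs.

\begin{example}\label{ex:ends}
Let $g_r=r^{2\alpha}h_r$, where the metrics $h_r$ are uniformly positive and $r^j\pa_r^jh_r$ is bounded in $C^\infty$ for each $j$. This end is integrable whenever $\alpha>1/2$, even if $h_r$ has no limit. For $\alpha=1$ we obtain long-range perturbations of conic metrics with any positive order of decay, since these can be brought to such a form \cite[Appendix~A]{BM}. If $h_r$ is independent of $r$ and $\alpha\le1/2$, then Proposition~\ref{prop:nec} shows that Theorem~\ref{thm:fio} fails. Different directions may also grow at different rates, as they do on the asymptotically complex hyperbolic manifolds of \cite{GSB}.
\end{example}

\begin{example}
The quotient of the half-plane $\{(x,y):x>0\}$ by the dilation $e^\ell$ is a hyperbolic cylinder, with one closed geodesic. Infinitely many geodesics join $(x,y)$ to a boundary point $y'\ne0$. Up to an additive constant their sojourn times are
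$$
S_j=\log\frac{e^{2j\ell}x^2+(e^{j\ell}y-y')^2}{e^{j\ell}x\abs{y'}}=\abs j\ell+O(1),\qquad j\in\mathbb Z.
$$
Only finitely many of them meet a bounded interval of values of $s$.
\end{example}

\section{Integrable ends}

\subsection{Radiation field}
Let $(X,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$. Let $H=\Delta+V$, with $\Delta\geq0$ and $V$ smooth and real. By an \emph{end} we mean a closed subset $[r_0,\infty)\times Y$ of $X$, with $Y$ a closed manifold and $\{r>r_0\}$ open in $X$, on which
$$
g=dr^2+g_r.
$$
We do not require $Y$ to be connected. Setting $r=r_0$ off the end makes $r$ a $1$-Lipschitz function on $X$. Fix a metric on $Y$, with density $dy$, and write the volume density of $g$ as $m^2\,dr\,dy$. With $G=g_r^{-1}$,
\begin{equation}\label{eq:conj}
mHm^{-1}=-\pa_r^2+L+q,\qquad L=-\dv(G\,d\,\cdot\,),\qquad q=V+\frac{\pa_r^2m-Lm}{m}.
\end{equation}
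Here $d$ and $\dv$ act in $y$. We write $\abs\eta_G^2=G(\eta,\eta)$, while $\abs\eta$ refers to the fixed metric. The end is \emph{integrable} if
\begin{equation}\label{eq:int}
\int_{r_0}^\infty\sup_Y\big(\abs{\pa^\alpha_{r,y}G}+\abs{\pa^\alpha_{r,y}q}\big)\,dr<\infty\quad\text{for all }\alpha.
\end{equation}
By interpolation, this holds as soon as $G$ and $q$ are $O(r^{-1-\delta})$ for some $\delta>0$ and have bounded derivatives of every order.

Given $f$ with compact support, let $u$ solve
$$
(\pa_t^2+H)u=0,\qquad u|_{t=0}=0,\quad\pa_tu|_{t=0}=f.
$$
Put $s=t-r$ and
$$
v(t,s,y)=(mu)(t,t-s,y),\qquad \EE f=\lim_{t\to\infty}v(t,\cdot,\cdot).
$$
The radiation field of the solution with Cauchy data $(f_1,f_2)$ is then
$$
\rfp(f_1,f_2)=\pa_s^2\EE f_1+\pa_s\EE f_2.
$$
This differs from the convention of \cite{SW} by constant factors.

For $(z,\omega)\in S^*X$, let $\gamma$ be the unit speed geodesic with these initial data. Let $(r,y,\xi,\eta)$ be its canonical coordinates when it lies in the end. The function $s(t)=t-r(\gamma(t))$ is nondecreasing. We call $\gamma$ \emph{radiating} if $S=\lim_{t\to\infty}s(t)$ is finite, and let $\OO\subset S^*X$ be the set of initial data of radiating geodesics. We shall see that $y$ and $\eta$ then have limits $y_\infty$ and $\eta_\infty$. In coordinates $(s,y,\sigma,\eta)$ on $T^*(\RR\times Y)$, the sojourn relation is
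$$
\CC=\big\{(S,y_\infty,-\lambda,\lambda\eta_\infty;\,z,\lambda\omega):\ (z,\omega)\in\OO,\ \lambda\in\RR\setminus0\big\}.
$$
Half-densities are trivialized by $ds\,dy$ and the volume density of $X$.

\begin{theorem}\label{thm:fio}
Let $X$ have an integrable end. The limit $\EE f$ exists in $C^\infty(\RR\times Y)$ for $f\in C_c^\infty(X)$, and in the sense of distributions for every compactly supported distribution $f$. The relation $\CC$ is closed, and is the disjoint union of two canonical graphs. The operator $\EE$ is an elliptic Fourier integral operator of order $-1$ associated to $\CC$. Hence
$$
\rfp\in\big(I^1(\RR\times Y\times X,\CC'),\ I^0(\RR\times Y\times X,\CC')\big).
$$
\end{theorem}

We use two classes of smooth functions of $t\ge T$ and of further variables in a compact set. We write $F\in\II$ if every derivative of $F$, in all the variables, has a supremum over the compact set that is integrable in $t$. We write $F\in\BB$ if $\pa_tF\in\II$. Elements of $\BB$ have bounded derivatives and converge in $C^\infty$ as $t\to\infty$; those of $\II$ converge to zero. The class $\II$ is an ideal in $\BB$, and is preserved by changes of variable in $\BB$.

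By Gronwall's inequality, the flow of a vector field with coefficients in $\II$ belongs to $\BB$, and so do the solutions of linear transport equations with coefficients and source in $\II$. If the initial time $T$ is large, this flow is close to the identity in any given $C^k$ norm, uniformly for $T\le t\le\infty$.

By \eqref{eq:int} and the Sobolev inequality in $r$, the coefficients $G(t-s,y)$ and $q(t-s,y)$ belong to $\II$ for $s$ in any compact interval. Given such an interval, we let $\epsilon(t)$ be the supremum over it, and over $Y$, of a sufficiently large finite number of their derivatives. This function is integrable and tends to zero. A nonnegative function obeys Glaeser's inequality $\abs{\pa\varphi}^2\le C\norm\varphi_{C^2}\,\varphi$ on compact subsets of its domain. Thus in local coordinates on $Y$,
\begin{equation}\label{eq:glaeser}
\abs{G\eta}\le C\epsilon^{1/2}\abs\eta_G,\qquad
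\abs{(\pa_yG)(\eta,\eta)}\le C\epsilon^{1/2}\abs\eta\,\abs\eta_G.
\end{equation}

\begin{lemma}\label{lem:rays}
Let $K\subset X$ be compact and $S_0\in\RR$.

\noindent(1) There are $T_0,C_0$ such that, if $\gamma(0)\in K$, $t\ge T_0$ and $s(t)\le S_0$, then $\xi(t)\ge1/2$ and $\abs{\eta(t)}\le C_0$.

\noindent(2) The set $\OO$ is open, and $\{(z,\omega)\in\OO:z\in K,\ S\le S_0\}$ is compact. The map
$$
\kappa(z,\lambda\omega)=(S,y_\infty,-\lambda,\lambda\eta_\infty),\qquad\lambda>0,
$$
is a homogeneous symplectomorphism of the cone over $\OO$ onto $\{\sigma<0\}$. It carries the geodesic flow $\Phi^t$ to the translation $s\mapsto s-t$.
\end{lemma}

\begin{proof}
Let $s_0=-\max_Kr-1$; we may suppose $S_0>s_0$. If $s(t)\le S_0$, then $s$ stays in $[s_0,S_0]$ on $[0,t]$. So there is a time $T_1$, independent of $\gamma$, such that $\gamma$ is in the end on $[T_1,t]$. By compactness $\abs{\eta(T_1)}\le C$. Since $\xi^2+\abs\eta_G^2=1$,
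$$
\dot s=1-\xi\ge\tfrac12\abs\eta_G^2,\qquad\text{so}\qquad\int_{T_1}^t\abs\eta_G^2\le2(S_0-s_0).
$$
The equations $\dot y=G\eta$, $\dot\eta=-\frac12(\pa_yG)(\eta,\eta)$ and \eqref{eq:glaeser} give
$$
\Big|\frac d{dt}\abs\eta^2\Big|\le C\epsilon^{1/2}\abs\eta_G\abs\eta^2\le C\big(\epsilon+\abs\eta_G^2\big)\abs\eta^2.
$$
Hence $\abs\eta\le C_0$ on $[T_1,t]$. It follows that $\abs\eta_G^2\le C\epsilon$, so $\abs\xi\ge1/2$ on $[T_2,t]$ for a fixed $T_2$. If $\xi$ were negative there, we would have $\dot s\ge3/2$, which is impossible for $t\ge T_2+S_0-s_0$. This proves (1).

In the canonical coordinates $s=t-r$, $\sigma=-\xi$, the homogeneous geodesic flow on $\{\sigma<0\}$ is generated by
\begin{equation}\label{eq:p}
p(t,s,y,\sigma,\eta)=\sigma\Big(1-\sqrt{1+\abs\eta^2_{G(t-s,y)}/\sigma^2}\Big).
\end{equation}
This belongs to $\II$ on compact subsets of $\{\sigma\ne0\}$. So for large $T$, its flow $\Psi_{t,T}$ from time $T$ to time $t$ is defined near any given compact subset for $T\le t\le\infty$, and is close to the identity.

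By (1), a radiating geodesic eventually stays in a compact subset of $\{\sigma<0\}$. Hence the nearby geodesics are radiating too, and locally $\kappa=\Psi_{\infty,T}\circ\Phi^T$ for large $T$. This is a homogeneous symplectic map. The limit of $\sigma$ is $-\lambda$ because $\abs\eta_G\to0$. Since $\Psi_{\infty,T}$ is $C^1$-close to the identity on any compact set when $T$ is large, and $\Phi^T$ is bijective, $\kappa$ is injective and onto $\{\sigma<0\}$. The set $\{S\le S_0\}$ is the intersection of the closed sets $\{s(t)\le S_0\}$, which gives compactness. The last assertion follows from the definition of $S$.
\end{proof}

The assertions about $\CC$ in Theorem~\ref{thm:fio} follow from (2).

We turn to the wave equation, and work in the coordinates $(t,s,y)$. The original time derivative is $\pa_0=\pa_t+\pa_s$, and the equation becomes $Pv=0$, where
$$
P=\pa_t^2+2\pa_t\pa_s+L+q=\pa_0^2-\pa_s^2+L+q,\qquad[\pa_0,P]=0.
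$$
For real $w$ set
$$
\mathsf e(w)=(\pa_0w)^2+(\pa_sw)^2+\abs{dw}_G^2,\qquad
\mathsf d(w)=(\pa_tw)^2+\abs{dw}_G^2.
$$
We then have the energy identity
\begin{equation}\label{eq:energy}
2\,\pa_0w\,(P-q)w=\pa_t\mathsf e(w)+\pa_s\mathsf d(w)-2\dv(\pa_0w\,G\,dw).
\end{equation}
The same multiplier is used in \cite{Fr1,SB2}. To commute with derivatives in $y$ we borrow an inequality of Oleinik from the theory of degenerate parabolic equations \cite{OR}.

\begin{lemma}\label{lem:energy}
Let $T>S_0+r_0+2$. Let $v$ be smooth on $\{t\ge T,\ s\le S_0\}$ and vanish for $s\le s_0$. If $Pv\in\II$, then $v\in\BB$. Each $C^k$ norm of $\lim_{t\to\infty}v$ is bounded by finitely many seminorms of $Pv$ in $\II$ and of the Cauchy data of $v$ at $t=T$.
\end{lemma}

\begin{proof}
We may take $v$ real. Choose finitely many vector fields spanning the tangent spaces of $Y$, and write $Z^\alpha$ for their products. We claim that for $\abs\alpha\le k$,
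\begin{equation}\label{eq:comm}
\abs{[L,Z^\alpha]v}+\abs{Z^\alpha(qv)}\le C\sum_{\abs\beta\le k}\big(\epsilon^{1/2}\abs{dZ^\beta v}_G+\epsilon\abs{Z^\beta v}\big).
\end{equation}
In local coordinates on $Y$, the terms in $[L,Z^\alpha]v$ that are not of the form $O(\epsilon)\pa^\beta v$ with $\abs\beta\le k$ are bounded multiples of
$$
\sum_jG^{ij}\pa_j\pa^\beta v\quad(\abs\beta\le k),\qquad
\sum_{i,j}(\pa_lG^{ij})\pa_i\pa_j\pa^\beta v\quad(\abs\beta\le k-1).
$$
The first is controlled by \eqref{eq:glaeser}. For the second, let $\mu_j$ and $e_j$ be the eigenvalues and orthonormal eigenvectors of the Hessian matrix of $\pa^\beta v$ at the point in question. By \eqref{eq:glaeser},
$$
\Big|\sum_j\mu_j(\pa_lG)(e_j,e_j)\Big|^2\le C\epsilon\sum_j\mu_j^2\abs{e_j}_G^2=C\epsilon\sum_i\abs{d\pa_i\pa^\beta v}_G^2;
$$
this is Oleinik's inequality. Expressing coordinate derivatives through the $Z^\beta$ produces only further terms allowed in \eqref{eq:comm}. This proves the claim.

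Let $\mathsf E(t)$ and $\mathsf D(t)$ be the integrals over $\{s\le S_0\}\times Y$ of $e^{-s}\mathsf e(Z^\alpha v)$ and $e^{-s}\mathsf d(Z^\alpha v)$, summed over $\abs\alpha\le k$. Multiply \eqref{eq:energy}, with $w=Z^\alpha v$, by $e^{-s}$ and integrate. The boundary term at $s=S_0$ has a favorable sign. Since $v$ vanishes for $s\le s_0$, we have $\norm{Z^\beta v}_{L^2}\le C\norm{\pa_sZ^\beta v}_{L^2}$. Thus \eqref{eq:comm} yields
$$
\mathsf E'+\mathsf D\le C\mathsf E^{1/2}\big(\epsilon^{1/2}\mathsf D^{1/2}+\epsilon\mathsf E^{1/2}+\norm{Pv(t)}_{C^k}\big),
$$
and so
$$
\mathsf E'\le C\epsilon\mathsf E+C\mathsf E^{1/2}\norm{Pv(t)}_{C^k}.
$$
Hence $\mathsf E$ is bounded. The same applies to each $\pa_0^jv$, whose Cauchy data are computed from the equation. So $\pa_s^i\pa_0^jZ^\alpha v$ is bounded in $L^2$ for $i\le1$. The identity $\pa_s^2v=\pa_0^2v+Lv+qv-Pv$ extends this to all $i$, by induction. By Sobolev embedding, all derivatives of $v$ are bounded. Therefore
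$$
(\pa_t+2\pa_s)\pa_tv=Pv-(L+q)v\in\II.
$$
For large $t$, integrate this from $s=s_0$ along the lines on which $s-2t$ is constant. The segments have bounded length, so $\pa_tv\in\II$. Each step gives a bound of the stated kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fio}]
Fix a compact set $K$ and a number $S_0$. We study $\EE f$ on $\{s<S_0\}$, for $f$ supported in $K$. By finite speed of propagation, $v$ vanishes for $s\le s_0=-\max_Kr-1$. If $f$ is smooth, Lemma~\ref{lem:energy} gives the limit in $C^\infty$.

Now let $f$ be a distribution. Apply Lemma~\ref{lem:rays}(1) with $S_0+2$ in place of $S_0$, and let $T\ge T_0$. By propagation of singularities, over $\{t=T,\ s\le S_0+2\}$ the wave front set of $u$ lies in
\begin{equation}\label{eq:out}
\tau\xi<0,\qquad\abs\eta\le2C_0\abs\xi,
\end{equation}
where $(\tau,\xi,\eta)$ are dual to $(t,r,y)$. Moreover, in this region $f\mapsto v(T)$ is an elliptic Fourier integral operator of order $-1$, associated to the graphs of $\Phi^{\pm T}$. The two graphs are separated there by the sign of $\xi$.

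We continue $v(T)$ to $t=\infty$ by geometrical optics. Write $x=(s,y)$ and $\theta=(\sigma,\eta)$. Take finitely many cutoffs $\chi_j(x)$, each supported in a coordinate patch inside $\{s_0-1<s<S_0+2\}$, whose sum is $1$ for $s_0\le s\le S_0+1$. For each $j$, let $a^0(x,\theta)$ be homogeneous of degree zero, with compact $x$-support in the patch and with conic support in $\{\sigma\ne0\}$. We require $a^0=1$ near $\{x\in\operatorname{supp}\chi_j,\ \abs\eta\le2C_0\abs\sigma\}$. These choices do not depend on $T$.

For large $T$, the projection of $\Psi_{t,T}(\cdot,\theta)$ to the $x$ variables is $C^1$-close to the identity for all $t\in[T,\infty]$. So the problem
$$
\phi_t+p(t,x,\phi_x)=0,\qquad\phi|_{t=T}=x\cdot\theta,
$$
with $p$ given by \eqref{eq:p}, has a solution for all $t\geq T$ on a fixed conic neighborhood of $\operatorname{supp}a^0$. It is homogeneous of degree one, belongs to $\BB$ on $\abs\theta=1$, and generates $\Psi_{t,T}$ for $T\le t\le\infty$. It satisfies $\phi_t^2+2\phi_t\phi_s=\abs{d\phi}_G^2$, so
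\begin{gather*}
e^{-i\phi}P(e^{i\phi}a)=i\TT a+Pa,\\
\TT a=2(\phi_t+\phi_s)\pa_ta+2\phi_t\pa_sa-2G(d\phi,da)+\big((P-q)\phi\big)a.
\end{gather*}
On $\abs\theta=1$ the coefficient $\phi_t+\phi_s$ lies in $\BB$ and is bounded away from zero. All other coefficients of $\TT$ lie in $\II$, and $P$ maps $\BB$ into $\II$. We can therefore solve
$$
\TT a_0=0,\quad a_0|_{t=T}=a^0;\qquad
\TT a_{-l-1}=iPa_{-l},\quad a_{-l-1}|_{t=T}=0,
$$
with $a_{-l}\in\BB$ homogeneous of degree $-l$. For large $T$ their supports stay in the domain of $\phi$.

Form a Borel sum $a\sim\sum a_{-l}$, with cutoffs depending only on $\theta$. We choose them so that the tails converge both in the symbol seminorms of $a$, uniformly in $t$, and in the $t$-integrals of the symbol seminorms of $\pa_t^ka$, $k\ge1$. There are only countably many such seminorms, so the usual construction applies. Then $i\TT a+Pa$ has order $-\infty$, and all its seminorms are integrable in $t$. Set
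$$
W_j(t)h=(2\pi)^{-n}\int e^{i\phi(t,x,\theta)}a(t,x,\theta)\hat h(\theta)\,d\theta,\qquad
w=\sum_jW_j(t)\chi_jv(T).
$$
Then $Pw\in\II$, and $w=0$ for $s\le s_0-2$. By \eqref{eq:out}, $(v-w)(T)$ is smooth for $s<S_0+1$.

We claim that $\pa_t(v-w)(T)$ is smooth there too. Extend $w$ to times slightly before $T$, and consider $u_1=m^{-1}(v-w)$ in the original coordinates $(t,r,y)$. Near a point of the set in question, $(\pa_t^2+H)u_1$ and $u_1(T)$ are smooth. So $u_1(t)+u_1(2T-t)$ is smooth, having smooth source and Cauchy data. The wave front set of $u_1$ over this point is thus invariant under $\tau\mapsto-\tau$. But it lies in $\{\tau\xi<0\}$: for $v$ by \eqref{eq:out}, and for $w$ because $\tau=\phi_t+\phi_s$ has the sign of $\phi_s=-\xi$. Hence it is empty, which proves the claim.

The region $\{t\ge T,\ s\le S_0\}$ is determined by the Cauchy data and the source that it contains. So $v-w$ is smooth there, and Lemma~\ref{lem:energy} shows that it converges in $C^\infty$. For every $N$, the source $Pw$ and the Cauchy data of $v-w$ depend continuously on $f\in H^{-N}$; for the data this follows from the closed graph theorem. Consequently, on $\{s<S_0\}$,
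\begin{equation}\label{eq:rep}
\EE f=\sum_jW_j(\infty)\chi_jv(T)+Rf,
\end{equation}
where $R$ has a smooth kernel. Each $W_j(\infty)$ is a Fourier integral operator of order zero associated to the graph of $\Psi_{\infty,T}$. Composing canonical graphs, and using $p(t,x,-\theta)=-p(t,x,\theta)$ for the second sheet, we obtain $\EE\in I^{-1}(\RR\times Y\times X,\CC')$.

Finally, to check ellipticity at a given point of $\CC$, choose the cutoffs so that $\chi_1=1$ and the others vanish near $(S,y_\infty)$. For large $T$ only the first term in \eqref{eq:rep} contributes there. Its symbol is nonzero, since $a_0$ solves a homogeneous transport equation with initial value $1$.
\end{proof}

We next compute the symbol. Let $J(z,\omega)$ be the absolute Jacobian of $\omega\mapsto y_\infty(z,\omega)$, with respect to the standard measure $d\omega$ on $S_z^*X$ and to $dy$. Let
$$
\Omega=\{(z,\omega)\in\OO:J\ne0\},\qquad\Omega_z=\Omega\cap S_z^*X.
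$$
Near a point of $\Omega_z$ we can regard $\omega$, and hence $S$, as a function of $y=y_\infty$. Then $dS=\eta_\infty$, because the canonical one-form vanishes on the image of $T_z^*X$ under $\kappa$. Let $k(z,\omega)$ be the number of points conjugate to $z$ along the geodesic, counted with multiplicity.

\begin{theorem}\label{thm:symbol}
The set $\OO\setminus\Omega$ has Liouville measure zero. On $\Omega$ the number $k$ is finite and locally constant. Microlocally near $\kappa(z,\omega)$, for $(z,\omega)\in\Omega$,
$$
\EE\delta_z=\frac1{2\pi}\int_0^\infty e^{-i\lambda(s-S(y))}c(y,\lambda)\,d\lambda,
$$
where $c$ is a classical symbol with leading term
\begin{equation}\label{eq:lead}
\frac i{2\lambda}\Big(\frac\lambda{2\pi i}\Big)^{(n-1)/2}i^{-k}J^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rays}(2), $(y_\infty,\eta_\infty)$ identifies the space of radiating geodesics symplectically with $T^*Y$. The tangent space to a fiber of $T^*Y$ thus defines a Lagrangian space of normal Jacobi fields along each such geodesic. Now $J(\Phi^t(z,\omega))=0$ exactly when a nonzero field in this space vanishes at time $t$. Such times are isolated, as for any Lagrangian space of Jacobi fields. Fubini's theorem in flow boxes gives the first assertion.

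Let $\Theta(t,\omega)\,dt\,d\omega$ be the volume density in geodesic polar coordinates about $z$. As $t\to\infty$ we have $\dot r\to1$, $\dot y\to0$ and $\pa_\omega y\to\pa_\omega y_\infty$, while $\pa_\omega r$ stays bounded. So, locally uniformly,
$$
m^{-2}\Theta=\Big|\det\frac{\pa(r,y)}{\pa(t,\omega)}\Big|\longrightarrow J.
$$
Near a point of $\Omega$ there are therefore no conjugate points after some time $T$, which gives the assertions about $k$.

For finite $t\ge T$, let $D(r,y)$ be the length of the geodesic from $z$ to $(r,y)$ that is close to the given one. The standard geometrical optics form of the fundamental solution (see \cite{DuG} for the Maslov factor) is, microlocally,
$$
u=\frac1{2\pi}\int_0^\infty e^{-i\lambda(t-D)}\tilde c\,d\lambda,
$$
where $\tilde c$ has leading term \eqref{eq:lead} with $\Theta$ in place of $J$. On the other hand, $v(t)$ agrees microlocally with $W_1(t)\chi_1v(T)$, with $\chi_1$ as at the end of the preceding proof. For large $T$, the map $\omega\mapsto y(\gamma(t))$ is a local diffeomorphism for every $t\in[T,\infty]$. So stationary phase, with $t\in[T,\infty]$ as a parameter, expresses $v(t)$ as a conormal distribution with phase $-\lambda(s-S_t(y))$ and with leading coefficient continuous up to $t=\infty$. Since $\pa_s(t-D)=\xi\to1$ and $m\Theta^{-1/2}\to J^{-1/2}$, the limit of this coefficient is \eqref{eq:lead}.
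\end{proof}

By Sard's theorem, for fixed $z$ and almost every $y$, all radiating geodesics from $z$ to $y$ belong to $\Omega$. By Lemma~\ref{lem:rays}(2), only finitely many of them have $S\le S_0$. So for bounded $s$, the finiteness and nondegeneracy assumed in \cite{SW} hold automatically at almost every $y$.

Ellipticity also implies that for each $y$ the covectors $d(\EE f)(s,y)$, with $f\in C_c^\infty(X)$ and $s\in\RR$, span $T_y^*Y$. Otherwise the transpose of $\EE$ would annihilate a nonzero first derivative in $y$ of $\delta_{(s,y)}$, for every $s$. Take $s=-r$ with $r>r_0$. The outgoing radial geodesic from $(r,y)$ has sojourn time $-r$, and the opposite one does not, so the image of that derivative is singular at $(r,y)$. This spanning property in turn forces $G$ to be integrable.

\begin{proposition}\label{prop:nec}
Consider any end on which the negative part of $q$ is integrable with respect to $dr\,dy$. Suppose that for every $f\in C_c^\infty(X)$, both $v$ and $dv$ converge locally uniformly as $t\to\infty$. Suppose also that the covectors $d(\EE f)(s,y)$ span $T_y^*Y$ for each $y$. Then $\int\abs G\,dr\,dy<\infty$.
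\end{proposition}

\begin{proof}
Let $f$ be real. By \eqref{eq:energy} and $\pa_0q=0$,
$$
\frac d{dt}\int_{s\le S_0}\big(\mathsf e(v)+qv^2\big)\,ds\,dy+\int_{s=S_0}\big(\mathsf d(v)+qv^2\big)\,dy=0.
$$
Integrate over $t\geq T$. Since $v$ is bounded for $s\le S_0$, the negative part of $q$ contributes a bounded amount to both terms. So $\abs{dv}_G^2$ is integrable over $\{s=S_0,\ t\ge T\}$. By compactness of $Y$, we can choose finitely many pairs $(f_j,s_j)$ such that the $d(\EE f_j)(s_j,\cdot)$ span every cotangent space. For large $r$ we then have $\sum_j\abs{dv_j(r+s_j,s_j,y)}_G^2\ge c\abs{G(r,y)}$, and the left side is integrable.
\end{proof}

\subsection{Poisson operator}
We return to an integrable end. Assume now that $V$ is bounded below, so that $H$ is essentially self-adjoint, and that the spectral projection of $H$ onto $(-\infty,0]$ has finite rank. Both conditions hold if $V=0$. Call a real compactly supported distribution \emph{admissible} if it annihilates the range of this projection. Let $\mu_f$ be the spectral measure of $f$ for $\sqrt H$ on $(0,\infty)$, and set
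$$
F_f(\lambda,y)=2\int e^{i\lambda s}\,\pa_s\EE f(s,y)\,ds.
$$
Norms of functions of $y$ are taken in $L^2(Y,dy)$.

\begin{lemma}\label{lem:bessel}
If $f$ is admissible, then $\langle\lambda\rangle^{-N}F_f\in L^2(\RR\times Y)$ for some $N$, and
\begin{equation}\label{eq:bessel}
\frac1{2\pi}\norm{F_f(\lambda)}^2\,d\lambda\le d\mu_f(\lambda)\quad\text{on }(0,\infty).
\end{equation}
Equality holds for every admissible $f$ if $\norm{\pa_s\EE f}_{L^2}^2=\frac12\norm f_{L^2}^2$ for every smooth admissible $f$.
\end{lemma}

\begin{proof}
First let $f$ be smooth. The Ces\`aro means of $\norm{\pa_tu}_{L^2}^2=\int\cos^2(t\lambda)\,d\mu_f$ tend to $\frac12\norm f_{L^2}^2$. Since $\pa_0v\to\pa_s\EE f$ locally uniformly, Fatou's lemma gives $\norm{\pa_s\EE f}_{L^2}^2\le\frac12\norm f_{L^2}^2$. If $\varphi$ is real and even with $\hat\varphi\in C_c^\infty$, then $\varphi(\sqrt H)f$ is smooth and admissible, and $\EE\varphi(\sqrt H)f=\varphi(D_s)\EE f$. Plancherel's theorem now gives \eqref{eq:bessel} tested against $\varphi^2$, which suffices by density.

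In general, approximate $f$ in $H^{-2N}$ by smooth admissible functions with a common compact support. For such supports, elliptic regularity gives $\int\langle\lambda\rangle^{-4N}d\mu_f\le C\norm f_{H^{-2N}}^2$. We may therefore pass to the limit. The same argument proves the statement about equality.
\end{proof}

Fix $z\in X$, and choose $f_z\in C_c^\infty(X)$ so that $f=\delta_z-f_z$ is admissible. Take $f_z=0$ if the projection is zero. The normalized Poisson kernel is
$$
\PP(\lambda,y)=\Big(\frac{2\pi i}\lambda\Big)^{(n-1)/2}F_{\delta_z-f_z}(\lambda,y),\qquad\lambda>0.
$$
On $\RR^n$ it is $e^{-i\lambda y\cdot z}$. By Lemma~\ref{lem:bessel}, a change of $f_z$ alters $\PP$ by a function that stays in $L^2([1,\infty)\times Y)$ after multiplication by any power of $\lambda$. Such terms play no role below.

For $b\in C_c^\infty(\Omega_z)$ with $0\le b\le1$, the corresponding part of the sum of geometrical optics is the finite sum
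$$
\Sigma_b(\lambda,y)=\sum_{\omega:\ y_\infty(z,\omega)=y}b(\omega)\,i^{-k}J^{-1/2}e^{i\lambda S}.
$$
Let $\iota$ be the injectivity radius at $z$. Fix a Schwartz function $\psi\ge0$ with $\int\psi=1$, positive on $[0,1]$, such that $\check\psi(s)=\int e^{i\lambda s}\psi(\lambda)\,d\lambda$ has compact support in $(-\iota,\iota)$.

\begin{theorem}\label{thm:poisson}
For every $z$ and $b$,
\begin{equation}\label{eq:defect}
\limsup_{\Lambda\to\infty}\int_1^\infty\psi(\lambda-\Lambda)\norm{\PP(\lambda)-\Sigma_b(\lambda)}^2\,d\lambda\le\int_{S_z^*X}(1-b)^2\,d\omega.
\end{equation}
If \eqref{eq:bessel} is an equality, then the limit exists and equals the right side. In particular, if $\Omega_z$ has full measure in $S_z^*X$, then as $b$ increases to $1$ on $\Omega_z$,
\begin{equation}\label{eq:meansq}
\lim_{b\uparrow1}\ \limsup_{\Lambda\to\infty}\int_\Lambda^{\Lambda+1}\norm{\PP(\lambda)-\Sigma_b(\lambda)}^2\,d\lambda=0.
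\end{equation}
\end{theorem}

\begin{proof}
We expand the square and treat the three terms in turn.

The local Weyl law \cite{Ho,DuG} states that
$$
\int\psi(\lambda-\Lambda)\,d\mu_{\delta_z}(\lambda)=(2\pi)^{-n}\Lambda^{n-1}\big(\abs{S^{n-1}}+o(1)\big).
$$
It involves only the wave kernel at $(z,z)$ for $\abs t<\iota$, so it holds on $X$ by finite speed of propagation. The finitely many nonpositive eigenvalues contribute $O(\Lambda^{-\infty})$, and so does the replacement of $\delta_z$ by $\delta_z-f_z$. By \eqref{eq:bessel},
\begin{equation}\label{eq:term1}
\limsup_{\Lambda\to\infty}\int_1^\infty\psi(\lambda-\Lambda)\norm{\PP(\lambda)}^2\,d\lambda\le\abs{S^{n-1}},
\end{equation}
with convergence to the right side in the case of equality. In particular the integrals of $\norm\PP^2$ over unit intervals in $[1,\infty)$ are bounded.

Write $b=\sum b_j$ with supports so small that $y_\infty$ has an inverse $\omega_j(y)$, and Theorem~\ref{thm:symbol} applies, near each of them. Then
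$$
\Sigma_b=\sum_jA_j(y)e^{i\lambda S_j(y)},\qquad A_j=b_j\,i^{-k}J^{-1/2}\in C_c^\infty(Y).
$$
We need the following observation:
\begin{equation}\label{eq:sep}
\parbox{0.8\textwidth}{two radiating directions at $z$ coincide if they have the same $(y_\infty,\eta_\infty)$ and their sojourn times differ by less than $\iota$.}
\end{equation}
Indeed, by Lemma~\ref{lem:rays}(2) one is the image of the other under $\Phi^t$ with $\abs t<\iota$, and there is no geodesic loop at $z$ that short.

The term containing $\norm{\Sigma_b}^2$ is
$$
\sum_{j,l}\int_YA_j\overline{A_l}\,\check\psi(S_j-S_l)\,e^{i\Lambda(S_j-S_l)}\,dy+o(1).
$$
The set where $\omega_j=\omega_l$ is open and closed in their common domain, and it contributes $\int b_jb_l\,d\omega$. Off this set, \eqref{eq:sep} shows that the phase has no critical point on the support of the integrand. Hence this term tends to $\int b^2\,d\omega$.

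For the cross term, pair $2\pa_s\EE f$, where $f=\delta_z-f_z$, with the compactly supported test function
$$
\overline{A_j(y)}\,\check\psi(s-S_j(y))\,e^{i\Lambda(s-S_j(y))}.
$$
By the definition of $F_f$, the result is
\begin{equation}\label{eq:pair}
\int\psi(\lambda-\Lambda)\int_YF_f(\lambda,y)\,\overline{A_j}\,e^{-i\lambda S_j}\,dy\,d\lambda.
\end{equation}
Up to $O(\Lambda^{-\infty})$, the pairing depends only on the singularities of $\EE f$ at the points $(s,y,-1,dS_j(y))$ over the support of the test function. The function $\EE f_z$ is smooth. By Theorem~\ref{thm:fio} and \eqref{eq:sep}, the only such singularities of $\EE\delta_z$ have $s=S_j(y)$ and come from $\omega_j(y)$. We may thus replace $\EE f$ by the conormal distribution of Theorem~\ref{thm:symbol}, that is, replace $F_f$ by $-2i\lambda c\,e^{i\lambda S_j}$. By \eqref{eq:lead} and $dy=J\,d\omega$, the quantity \eqref{eq:pair} equals
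$$
\Big(\frac\Lambda{2\pi i}\Big)^{(n-1)/2}\Big(\int b_j\,d\omega+O(\Lambda^{-1})\Big).
$$
The part of \eqref{eq:pair} with $\lambda\le1$ is $O(\Lambda^{-\infty})$. In the rest, $F_f=(\lambda/2\pi i)^{(n-1)/2}\PP$, and our bound on unit intervals lets us replace $\lambda$ by $\Lambda$ in this factor. Summing over $j$, we find
$$
\int_1^\infty\psi(\lambda-\Lambda)\langle\PP(\lambda),\Sigma_b(\lambda)\rangle\,d\lambda\longrightarrow\int b\,d\omega.
$$
The three terms add up to $\int(1-2b+b^2)\,d\omega$, which proves \eqref{eq:defect} and the case of equality. Since $\psi$ is positive on $[0,1]$, \eqref{eq:meansq} follows.
\end{proof}

\section{Scattering and asymptotically hyperbolic manifolds}

Now let $X$ be the interior of a compact manifold with boundary $Y$. Suppose that near $Y$ the metric has one of the normal forms
$$
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}\qquad\text{or}\qquad g=\frac{dx^2+h(x)}{x^2},
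$$
where $h(x)$ is a family of metrics on $Y$, smooth up to $x=0$. These are the two classes treated in \cite{SW}. In the first (scattering) case we take $r=1/x$ and $H=\Delta$. In the second (asymptotically hyperbolic) case we take $r=-\log x$ and $H=\Delta-(n-1)^2/4$.

We recall the following results from S\'a Barreto's papers \cite{SB1,SB2}, in our normalization. The spectrum of $H$ is absolutely continuous on $[0,\infty)$, and there are in addition finitely many negative eigenvalues, with none in the scattering case. The radiation field is an isometry on the absolutely continuous part of the energy space; thus $\norm{\pa_s\EE f}_{L^2}^2=\frac12\norm f_{L^2}^2$ for smooth admissible $f$. For such $f$ one has $F_f=-2i\lambda E(\lambda)f$, where
$$
E(\lambda)f=\lim_{r\to\infty}e^{-i\lambda r}\,m\,\big(H-(\lambda+i0)^2\big)^{-1}f
$$
is, up to normalization, the transpose of the Poisson operator or of the Eisenstein function. Its kernel is continuous for $\lambda>0$. Stone's formula gives $d\mu_f=\frac2\pi\lambda^2\norm{E(\lambda)f}^2d\lambda$ for every $f\in C_c^\infty(X)$, so $E(\lambda)f_z$ is negligible in the sense explained above. In what follows we may therefore take $\PP$ to be the stationary kernel
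$$
\PP(\lambda,y)=-2i\lambda\,(2\pi i/\lambda)^{(n-1)/2}E(\lambda,y,z).
$$

Let $\Gamma\subset S^*X$ be the set of covectors whose geodesics remain in a compact set for $t\ge0$.

\begin{theorem}\label{thm:classical}
Let $X$ be any scattering or asymptotically hyperbolic manifold.

\noindent(1) Theorems~\ref{thm:fio} and~\ref{thm:symbol} hold, with $\OO=S^*X\setminus\Gamma$.

\noindent(2) For every $z$ and $b$,
$$
\lim_{\Lambda\to\infty}\frac1\Lambda\int_1^\Lambda\norm{\PP(\lambda)-\Sigma_b(\lambda)}^2\,d\lambda=\int_{S_z^*X}(1-b)^2\,d\omega.
$$

\noindent(3) The formula \eqref{eq:meansq} holds at $z$ if and only if $\Omega_z$ has full measure. It holds for almost every $z$ if and only if $\Gamma$ has Liouville measure zero.
\end{theorem}

\begin{proof}
In the scattering case, \eqref{eq:conj} shows that $G$ and $q$ are $r^{-2}$ times smooth functions of $(1/r,y)$. In the hyperbolic case they are $e^{-r}$ times smooth functions of $(e^{-r},y)$. So the end is integrable.

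In both cases $\pa_rG\le-\frac3{2r}G$ for large $r$, and hence $\dot\xi\ge\frac3{4r}(1-\xi^2)$ there. A geodesic that leaves every compact set must reach this region with $\xi>0$. From then on $\xi$ is nondecreasing, and
$$
\frac d{dr}(1-\xi^2)=-2\dot\xi\le-\frac3{2r}(1-\xi^2).
$$
Thus $ds/dr=(1-\xi)/\xi=O(r^{-3/2})$, and the geodesic is radiating. This proves (1).

By the isometry property, \eqref{eq:bessel} is an equality. So \eqref{eq:defect} holds as a limit, with equality. Averaging it in $\Lambda$, and using the bound on unit intervals, gives (2). As $b\uparrow1$, the right side of (2) tends to the measure of $S_z^*X\setminus\Omega_z$. So \eqref{eq:meansq} forces this measure to vanish; the converse is part of Theorem~\ref{thm:poisson}. Finally, $S^*X\setminus\Omega$ differs from $\Gamma$ by a null set, by Theorem~\ref{thm:symbol}. Fubini's theorem completes the proof of (3).
\end{proof}

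The last result shows that the integration in $\lambda$ in \eqref{eq:meansq} cannot be omitted. It rests on the ``bouncing ball'' quasimodes of a flat cylinder; the resolvent of warped products with this kind of trapping is studied by Christianson \cite{Ch}.

\begin{proposition}\label{prop:counter}
For each $n\ge2$ there is a metric on $\RR^n$, Euclidean outside a compact set, with the following properties. The set $\Gamma$ has measure zero, but for all $z$ in a nonempty open set and every $b$,
$$
\limsup_{\lambda\to\infty}\norm{\PP(\lambda)-\Sigma_b(\lambda)}\ge1.
$$
\end{proposition}

\begin{proof}
Take $g=dr^2+\rho(r)^2d\vartheta^2$, with $d\vartheta^2$ the round metric. Let $\rho(r)=r$ near $0$ and for large $r$, let $\rho=1$ on $[2,2+\ell]$, and let $\rho'>0$ elsewhere. The length $\ell$ will be chosen large.

Along a geodesic with angular momentum $M>0$ we have $\ddot r=M^2\rho'/\rho^3\ge0$, so $r$ is convex. If $r$ stays bounded, then $\dot r\to0$ and $r$ tends to a zero of $\rho'$, which forces $M=1$. Radial geodesics escape. Hence $\Gamma\subset\{M=1\}$ has measure zero.

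By convexity, a radiating geodesic passes through $z$ at most twice. Expand $\norm{\Sigma_b(\lambda)}^2$ as in the proof of Theorem~\ref{thm:poisson}. The sets where $dS_j\ne dS_l$ contribute $o(1)$, by the Riemann--Lebesgue lemma. The remaining terms pair directions that lie on the same geodesic, by Lemma~\ref{lem:rays}(2). Therefore
\begin{equation}\label{eq:upper}
\limsup_{\lambda\to\infty}\norm{\Sigma_b(\lambda)}^2\le2\int b^2\,d\omega\le2\abs{S^{n-1}}.
\end{equation}

Now separate variables. Let $H_N$ be the radial operator on $L^2(dr)$ for spherical harmonics of degree $N$. On $[2,2+\ell]$ it equals $-\pa_r^2+\nu^2$, where $\nu^2=N(N+n-2)$. The spectral measure of $\sqrt{H_N}$ has kernel $w_{N,\lambda}(r)w_{N,\lambda}(r')\,d\lambda$, with real generalized eigenfunctions $w_{N,\lambda}$. The squares of an orthonormal basis of harmonics of degree $N$ sum to a constant, which is at least $cN^{n-2}$. Here and below, $c$ and $C$ are positive and independent of $\ell$ and $N$. Since \eqref{eq:bessel} is an equality,
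\begin{equation}\label{eq:lower}
\norm{\PP(\lambda)}^2\ge c\,\lambda^{1-n}N^{n-2}\,w_{N,\lambda}(r(z))^2\quad\text{if }2\le r(z)\le2+\ell.
\end{equation}

Fix $\chi\in C_c^\infty(0,1)$ with $L^2$ norm one, and put $\chi_\ell(r)=\ell^{-1/2}\chi((r-2)/\ell)$. Then $\norm{(H_N-\nu^2)\chi_\ell}_{L^2}\le C\ell^{-2}$. So at least $3/4$ of the spectral measure of $\chi_\ell$ lies in $\{\abs{\lambda^2-\nu^2}\le2C\ell^{-2}\}$. For large $N$ this is an interval of length $O(N^{-1}\ell^{-2})$. It must contain a point $\lambda_N$ with $\abs{\langle w_{N,\lambda_N},\chi_\ell\rangle}^2\ge cN\ell^2$. The functions $U_N(x)=w_{N,\lambda_N}(2+\ell x)$ then satisfy
$$
\int_0^1U_N^2\,dx\ge cN\ell,\qquad U_N''=-\beta_NU_N\ \text{ on }[0,1],\qquad\abs{\beta_N}\le2C.
$$
A subsequence of $U_N/\norm{U_N}_{L^2(0,1)}$ converges uniformly to a function of norm one. Along it, $U_N^2\ge cN\ell/2$ on a fixed open interval. By \eqref{eq:lower}, $\limsup\norm{\PP(\lambda)}^2\ge c\ell$ on the corresponding open set of points $z$. For large $\ell$, this and \eqref{eq:upper} prove the proposition.
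\end{proof}

\end{document}
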